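\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A Short Proof of the Core Formula in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

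This note gives a short proof of a formula for the core of an ideal that is due to Fouli, Polini, and Ulrich \cite{FPU}. Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field $k$, and $I$ is a proper ideal. An ideal $J\subset I$ is a \emph{reduction} of $I$ when $I^{r+1}=JI^r$ for some $r\ge0$, and $r_J(I)$ stands for the least such $r$. Intersecting all reductions produces $\core(I)$. Each reduction contains a minimal one. The minimal reductions are the ideals generated by lifts of linear systems of parameters of the \emph{special fiber ring} $\F(I)=\bigoplus_{n\ge0}I^n/\m I^n$, whose dimension $\ell=\ell(I)$ is the \emph{analytic spread}. Condition $G_\ell$ asks that $I_\p$ be generated by $\dim R_\p$ elements for each prime $\p\supset I$ with $\dim R_\p<\ell$. With $g=\hgt I$, the following hypothesis will recur.

\begin{itemize}
\item[(H)] $R$ is Cohen-Macaulay and $g>0$. In case $\ell>g$, the ring $R$ is moreover Gorenstein, $I$ satisfies $G_\ell$, and $\depth R/I^j\ge\dim R/I-j+1$ for $1\le j\le\ell-g$.
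\end{itemize}

The study of the core began with Rees and Sally \cite{RS} and Huneke and Swanson \cite{HS}. The equality $\core(I)=J^{n+1}:I^n$ was conjectured in \cite{CPU2} and proved under restrictions on the characteristic in \cite{HySm,HT,PU}. It can fail in small characteristic \cite[4.9]{PU}. The main theorem of \cite{FPU} trades these restrictions for a condition on the special fiber ring:

\begin{theorem}[{\cite[3.3]{FPU}}]\label{FPUmain}
Assume {\rm (H)} and that $k$ is perfect. Suppose that $\F(I)_\q$ has embedding dimension at most one for each prime $\q$ with $\dim\F(I)/\q=\ell$. If $J$ is any minimal reduction of $I$, then
\[
\core(I)=J^{n+1}:I^n\qquad\text{for all } n\ge\max\{r_J(I)-\ell+g,\,0\}.
\]
\end{theorem}

The difficult half is the containment $\core(I)\subset J^{n+1}:I^n$. The proof in \cite{FPU}, the only one we know of, first establishes a decomposition formula for the powers of $I$. It then completes $R$ and factors out residual intersections to reach height one, where it applies the formula of \cite[3.4]{PU}. Finally it lifts the result by an induction that rests on the $S_2$-ification argument of \cite[4.2]{PU}. It also needs the theorems of \cite{CPU1} on general reductions and on flat extensions.

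We replace all these steps by one substitution. Write $J=(f_1,\dots,f_\ell)$ and take $x\in\core(I)$ and $b\in I$. Then $x$ lies in $(f_1-\lambda_1b,\dots,f_\ell-\lambda_\ell b)$ for general $\lambda$. This gives an identity of polynomials
\[
w(U)\,x=\sum_i a_i(U)\,(f_i-U_ib)\qquad\text{with } w\not\equiv0 \bmod \m .
\]
Setting $U_i=f_it$ turns $f_i-U_ib$ into $f_i(1-bt)$, so that all terms on the right acquire the \emph{same} factor $1-bt$. Dividing by it yields a linear recurrence for the elements $xb^n$ modulo $J^{n+1}$. The recurrence forces $xI^n\subset J^{n+1}$ as soon as $b$ generates $\F(I)$ generically over $\F(J)$. The hypothesis on $\F(I)$ serves only to provide such a primitive element.

No earlier theorem about cores is used. For $\ell>g$ we quote two background facts from \cite{PU}, stated in Lemma~\ref{background}: the ring $\gr_J(R)$ is Cohen-Macaulay with $\hgt J:I\ge\ell$, and $J^{n+1}:I^n$ does not depend on $J$ or $n$. The proof in \cite{FPU} needs them as well. They hold whether or not the formula does, and residual intersections enter only through them. For $\ell=g$ we prove them directly.

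We have not seen the substitution $U_i=f_it$ used for cores before, but the other ingredients have precedents. Reductions of the form $(f+ub)$ are used in height one in \cite[3.1]{PU}, following \cite{HS}. Lemma~\ref{generic} is a variant of the comparison between the core and a universal reduction in \cite[4.7]{CPU1}, and specialization along a regular sequence occurs in the proofs of \cite[4.4]{CPU1} and \cite[2.4]{Fo}. Our treatment of the associated primes of $\gr_J(R)$ comes from the proof of \cite[4.2]{PU}. Lemma~\ref{primitive} is a function field version of \cite[2.3]{FPU} and relies on the same count of differentials.

\section{A Recurrence for Powers}

In this section we derive the recurrence and deduce the difficult containment from it. Assume $\ell>0$, fix a minimal reduction $J=(f_1,\dots,f_\ell)$ of $I$, and let $S=R[U_1,\dots,U_\ell]$ be a polynomial ring. A bar denotes reduction modulo $\m$. The two lemmas need no further hypothesis on $R$ or $I$.

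\begin{lemma}\label{generic}
Let $x\in\core(I)$ and $b\in I$. There is a polynomial $w\in S\setminus\m S$ such that $wx$ belongs to the ideal $\fb=(f_1-U_1b,\dots,f_\ell-U_\ell b)$ of $S$.
\end{lemma}

\begin{proof}
For $\lambda\in R^\ell$ put $J_\lambda=(f_1-\lambda_1b,\dots,f_\ell-\lambda_\ell b)$, and let $r=r_J(I)$. Multiplication by the generators of $J_\lambda$ defines a linear map $\F(I)_r^{\oplus\ell}\to\F(I)_{r+1}$, which is onto for $\lambda=0$. Hence one of its maximal minors, viewed as a polynomial $\delta$ in $\ol\lambda$, is nonzero. By Nakayama's Lemma, $J_\lambda$ is a reduction of $I$ whenever $\delta(\ol\lambda)\ne0$.

Set $\fa=(\fb,x)$. Choose $\lambda_1,\dots,\lambda_\ell\in R$ in turn so that $\delta(\ol\lambda_1,\dots,\ol\lambda_i,U_{i+1},\dots,U_\ell)\ne0$ and $U_i-\lambda_i$ lies in no associated prime of $S/(\fa,U_1-\lambda_1,\dots,U_{i-1}-\lambda_{i-1})$. This rules out only finitely many residue classes at each step, because a prime cannot contain both $U_i-\lambda_i$ and $U_i-\lambda_i'$ when $\lambda_i-\lambda_i'$ is a unit.

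Let $\n=(U_1-\lambda_1,\dots,U_\ell-\lambda_\ell)$. By our choice the Koszul complex on these generators is acyclic on $S/\fa$. Thus $\Tor_1^S(S/\fa,S/\n)=0$, that is, $\fa\cap\n=\fa\n$. Since $J_\lambda$ is a reduction, $x\in J_\lambda\subset\fb+\n$. As $x\in\fa$ and $\fb\subset\fa$, it follows that
\[
x\in\fb+(\fa\cap\n)=\fb+\fa\n=\fb+x\n .
\]
So $wx\in\fb$ for some $w\in1+\n$, and $w\notin\m S$ because $w(\lambda)=1$.
\end{proof}

\begin{lemma}\label{recurrence}
With $x$, $b$, $w$ as in Lemma~\ref{generic}, let $w_j$ be the homogeneous component of $w$ of degree $j$. Then
\[
x\sum_{j=0}^n w_j(f_1,\dots,f_\ell)\,b^{\,n-j}\in J^{n+1}\qquad\text{for all } n\ge0 .
\]
\end{lemma}

\begin{proof}
Write $wx=\sum_i a_i\,(f_i-U_ib)$ with $a_i\in S$. Substitute $U_i=f_it$ and divide by $1-bt$ in $R[[t]]$ to obtain
\[
x\;w(f_1t,\dots,f_\ell t)\sum_{n\ge0}b^nt^n=\sum_i f_i\;a_i(f_1t,\dots,f_\ell t).
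\]
On the right, the coefficient of $t^n$ lies in $J^{n+1}$. On the left, it is the element in the statement.
\end{proof}

Consider the Rees algebras $A=R[Jt]\subset B=R[It]$, and write $T_i$ for the class of $f_it$ in $B/\m B=\F(I)$. Then $A/\m A=k[T_1,\dots,T_\ell]$ is a Noether normalization of $\F(I)$. In particular $\m A$ is a prime ideal with residue field $L=k(T_1,\dots,T_\ell)$. We set
\[
\Lambda(J,I)=B\otimes_AL=\F(I)\otimes_{k[T_1,\dots,T_\ell]}L .
\]

\begin{theorem}\label{containment}
Assume that $G=\gr_J(R)$ is Cohen-Macaulay and that $\hgt J:I\ge\ell$. If the $L$-algebra $\Lambda(J,I)$ is generated by the class $\beta$ of $bt$ for some $b\in I$, then
\[
\core(I)\subset J^{n+1}:I^n\qquad\text{for all } n\ge0 .
\]
\end{theorem}

\begin{proof}
Let $x\in\core(I)$, and recall that $JA=\bigoplus_nJ^{n+1}t^n$. Consider the graded $A$-submodule $Z=\{y\in B\mid xy\in JA\}$ of $B$. The $A$-module $M=B/Z$ is finite and graded. Let $\fc$ be its annihilator.

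We first show that $\fc\not\subset\m A$. Take $w$ as in Lemma~\ref{recurrence}, and let $s$ be the least index with $\ol w_s\ne0$. Applied with $n+s$ in place of $n$, the lemma provides an element of $Z$ whose image in $\Lambda(J,I)$ is
\[
\ol w_s(T)\,\beta^n+\ol w_{s+1}(T)\,\beta^{n-1}+\dots+\ol w_{s+n}(T).
\]
The leading coefficient is a nonzero element of the field $L$. By induction on $n$, every $\beta^n$ lies in the $L$-span of the image of $Z$. These powers span $\Lambda(J,I)$, so $M\otimes_AL=0$. Nakayama's Lemma gives $M_{\m A}=0$, and hence $\fc\not\subset\m A$.

Now suppose that some $y\in xI^n$ is not in $J^{n+1}$, say $y\in J^i\setminus J^{i+1}$ with $i\le n$. For every homogeneous element $ct^j\in\fc$ one has $cy\in J^{n+j+1}\subset J^{i+j+1}$. Thus $\fc$ annihilates the leading form of $y$ in $G=A/JA$, and so $\fc$ lies in an associated prime $Q$ of the $A$-module $G$. Put $\p=Q\cap R$. Notice that $M_\p\ne0$ because $M_Q\neq0$. If $I_\p=J_\p$, then $B_\p=A_\p$, and $x\in J$ would give $M_\p=0$. Therefore $\p\supset J:I$, and so $\dim R_\p\ge\ell$.

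The ring $G_\p=\gr_{J_\p}(R_\p)$ is Cohen-Macaulay of dimension $\dim R_\p$, and it is graded over a local ring. Hence $\dim(A/Q)_\p=\dim R_\p\ge\ell$. On the other hand, $(A/Q)_\p$ is generated over the residue field of $\p$ by the $\ell$ elements $f_it$. These elements must then be algebraically independent, which means that $Q=\p A$. We reach the contradiction $\fc\subset Q\subset\m A$.
\end{proof}

\section{The Main Theorem}

Two more lemmas lead from Theorem~\ref{containment} to the formula. The first one supplies the primitive element. For a standard graded $k$-algebra $F$ of dimension $\ell>0$ we consider the following condition, where $k(\q)$ is the residue field of $\q$.
\begin{itemize}
\item[(D)] $\dim_{k(\q)}\Omega_{F/k}\otimes_Fk(\q)\le\ell+1$ for each prime $\q$ with $\dim F/\q=\ell$.
\end{itemize}

\begin{lemma}\label{primitive}
If $F$ satisfies {\rm (D)}, then there are a linear system of parameters $T_1,\dots,T_\ell$ and a linear form $\beta$ such that $\beta$ generates $\Lambda=F\otimes_{k[T]}L$ as an algebra over $L=k(T_1,\dots,T_\ell)$.
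\end{lemma}

\begin{proof}
Each choice below only requires a linear form to avoid finitely many proper $k$-subspaces of $F_1$, which is possible as $k$ is infinite.

There are finitely many primes $\q$ as in (D), and each space $\Omega_{F/k}\otimes k(\q)$ is spanned by differentials of linear forms. Choose a system of parameters $T_1,\dots,T_\ell$ in $F_1$, one element at a time, so that in each of these spaces $dT_i$ lies outside the span of $dT_1,\dots,dT_{i-1}$ unless that span is the whole space. The primes of the finite $L$-algebra $\Lambda$ correspond exactly to the primes $\q$, and by (D) each $\Omega_{\Lambda/L}\otimes k(\q)$ has dimension at most one. Choose $\beta\in F_1$ so that $d\beta$ spans all of these spaces, and so that the finitely many $L$-algebra maps $\sigma$ from $\Lambda$ to an algebraic closure $L'$ of $L$ take distinct values on $\beta$.

Now $\Lambda\otimes_LL'$ is a product of Artinian local rings $(\Lambda_\sigma,\n_\sigma)$ with residue field $L'$. Under the isomorphism $\n_\sigma/\n_\sigma^2\simeq\Omega_{\Lambda/L}\otimes_\Lambda L'$ the element $\beta-\sigma(\beta)$ goes to $d\beta$, so it generates $\n_\sigma$. Thus $X\mapsto\beta$ maps $L'[X]$ onto $\Lambda_\sigma$, with kernel generated by a power of $X-\sigma(\beta)$. These kernels are pairwise comaximal. By the Chinese Remainder Theorem $\beta$ generates $\Lambda\otimes_LL'$ over $L'$, and hence $\Lambda$ over $L$.
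\end{proof}

The second lemma collects the known facts about minimal reductions. For $\ell=g$, part (b) goes back to \cite[5.1.6]{HySm}; we include a direct argument.

\begin{lemma}\label{background}
Assume {\rm (H)}.
\begin{itemize}
\item[(a)] For each minimal reduction $J$ of $I$, the ring $\gr_J(R)$ is Cohen-Macaulay and $\hgt J:I\ge\ell$.
\item[(b)] The ideal $J^{n+1}:I^n$ is the same for all minimal reductions $J$ of $I$ and all integers $n\ge\max\{r_J(I)-\ell+g,0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell>g$ these statements are \cite[Remark 4.3]{PU} and \cite[Corollary 2.3]{PU}. Let $\ell=g$. Minimal reductions are then generated by regular sequences, which gives (a).

For (b), let $J=(f_1,\dots,f_\ell)$ and $H=(h_1,\dots,h_\ell)$ be minimal reductions, let $n\ge r_J(I)$, and let $x\in J^{n+1}:I^n$. Then $xI^j\subset J^{j+1}$ for all $j\ge n$. By symmetry it is enough to show that $xI^m\subset H^{m+1}$ for all $m\ge0$. As $h_1,\dots,h_\ell$ is a regular sequence, $H^{m+1}$ is the intersection of the ideals $\fb=(h_1^{\alpha_1},\dots,h_\ell^{\alpha_\ell})$ with $\alpha_j\ge1$ and $\sum\alpha_j=m+\ell$ \cite{HRS}. Fix one of them.

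For $N\gg0$ we have $I^N=\sum_jh_j^{\alpha_j}I^{N-\alpha_j}$, since $H$ is a reduction. Write $f_i^N=\sum_jc_{ij}h_j^{\alpha_j}$ with $c_{ij}\in I^{N-\alpha_j}$, and set $\Delta=\det(c_{ij})$ and $\fa=(f_1^N,\dots,f_\ell^N)$. Then $\Delta\in I^{\ell(N-1)-m}$, and therefore
\[
xI^m\Delta\subset xI^{\ell(N-1)}\subset J^{\ell(N-1)+1}\subset\fa .
\]
It remains to recall the classical equality $\fa:\Delta=\fb$. Comparing Koszul complexes identifies $\Delta\colon R/\fb\to R/\fa$ with the natural map $\Ext^\ell_R(R/\fb,R)\to\Ext^\ell_R(R/\fa,R)$, which is injective because $\Ext_R^{\ell-1}(\fb/\fa,R)=0$. Thus $xI^m\subset\fb$.
\end{proof}

The main theorem now follows, in a form that also allows imperfect residue fields.

\begin{theorem}\label{main}
Assume {\rm (H)} and that $\F(I)$ satisfies {\rm (D)}. If $J$ is any minimal reduction of $I$, then
\[
\core(I)=J^{n+1}:I^n\qquad\text{for all } n\ge\max\{r_J(I)-\ell+g,\,0\}.
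\]
The hypotheses of Theorem~\ref{FPUmain} imply {\rm (D)}, so that theorem is a special case.
\end{theorem}

\begin{proof}
Let $C$ be the common value of the colon ideals in Lemma~\ref{background}(b). The containment $C\subset\core(I)$ is obtained as in \cite[4.5]{PU}. For any minimal reduction $J$ the ring $\gr_J(R)$ is Cohen-Macaulay and $\hgt J>0$, so its irrelevant ideal contains a non-zerodivisor. Hence $C\subset J^{n+1}:J^n=J$ for $n\gg0$.

Conversely, apply Lemma~\ref{primitive} to $F=\F(I)$, and lift $T_1,\dots,T_\ell,\beta$ to elements $f_1,\dots,f_\ell,b$ of $I$. By Lemma~\ref{background}(a), Theorem~\ref{containment} applies to the minimal reduction $(f_1,\dots,f_\ell)$. It gives $\core(I)\subset C$.

For the last assertion, let $\q$ be a prime with $\dim F/\q=\ell$ and consider the exact sequence
\[
\q F_\q/\q^2F_\q\longrightarrow\Omega_{F/k}\otimes_Fk(\q)\longrightarrow\Omega_{k(\q)/k}\longrightarrow0 .
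\]
The space on the left has dimension at most one by hypothesis. Since $k$ is perfect, the one on the right has dimension $\operatorname{trdeg}_kk(\q)=\ell$.
\end{proof}

\section{Applications}

We record two known results that follow at once. The first is \cite[4.1]{FPU}. Its case $f=0$ is the formula for ideals generated by forms of one degree, \cite[1.2]{FPU}. No extension of the ground field is needed.

\begin{corollary}
Let $R$ be the localization at the homogeneous maximal ideal of a positively graded, geometrically reduced $k$-algebra $R'$. Let $I=(K,f)$, where $K$ is generated by forms of one degree and $f$ is integral over $K$. If {\rm (H)} holds, then so does the formula of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The ring $\F(K)$ is isomorphic to a $k$-subalgebra of $R'$, hence is geometrically reduced, and it has dimension $\ell$. The ring $\F(I)$ is finite over $\F(K)$ and is generated by one element as an algebra. A prime $\q$ as in (D) therefore contracts to a minimal prime of $\F(K)$, and the local ring there is a separable field extension of $k$ of transcendence degree $\ell$. Consequently $\Omega_{\F(I)/k}\otimes k(\q)$ is spanned by $\ell+1$ elements.
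\end{proof}

The second result contains \cite[4.5]{PU} and \cite[3.7]{HT}. It does not use Lemma~\ref{primitive}.

\begin{corollary}
Assume {\rm (H)} and let $J$ be a minimal reduction of $I$. Then $\core(I)\subset J^{n+1}:(J,b)^n$ for all $b\in I$ and $n\ge0$. If the characteristic of $k$ is zero or exceeds $r_J(I)-\ell+g$, then the formula of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
The ideal $K=(J,b)$ is a reduction of $I$, so $\core(I)\subset\core(K)$. Moreover $J$ is a minimal reduction of $K$, one has $J:I\subset J:K$, and the class of $bt$ generates $\Lambda(J,K)$. Theorem~\ref{containment}, applied to $K$, yields the first claim.

Now take $n=\max\{r_J(I)-\ell+g,0\}$. Under the assumption on the characteristic $n!$ is a unit, so the powers $b^n$ with $b\in I$ generate $I^n$. Hence $\core(I)\subset J^{n+1}:I^n=C$. The reverse containment was shown in the proof of Theorem~\ref{main} without using (D).
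\end{proof}

\section{An Example}

The bound in (D) cannot be raised. A counterexample from \cite{FPU} shows this, and in it one sees which step of our proof breaks down.

\begin{example}
Let $k=k_0(u,v)$ be a rational function field of characteristic $p>0$. Let $R$ be the localization of $F=k[X,Y,Z]/(X^p-uZ^p,\,Y^p-vZ^p)$ at the homogeneous maximal ideal, and let $I=\m$. Then (H) holds with $\ell=g=1$, but the formula fails by \cite[5.1]{FPU}. Here $\F(I)=F$, and $\Omega_{F/k}$ is free of rank $\ell+2$. For $J=(Z)$ one finds $L=k(Z)$ and $\Lambda(J,I)=L(u^{1/p},v^{1/p})$. This is the standard example of a finite field extension without a primitive element.
\end{example}

\end{document}
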